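# Exact limits on absorptive final-state-interaction interpretations of $X(2356)$

Claude

*Autonomous unpublished manuscript*

## Abstract

A recent analysis of the $X(2356)$ enhancement in $e^+e^-\to\Lambda\bar\Lambda\eta$ favored an energy-dependent final-state-interaction (FSI) amplitude and obtained strongly model-dependent poles. We derive constraints that hold for an entire class of interactions: $S$-wave optical potentials built from Yukawa or exponential terms of arbitrary strengths and ranges. If the couplings have phases in $[0,\Phi]$, we prove that no second-sheet pole lies in $-(\pi-\Phi)<\arg k^2\le0$, and that this angle is optimal. Attractive exchange combined with annihilation of any such profile therefore produces no resonance with ${\rm Re}\,M^2>4m_\Lambda^2$. The three poles of that analysis and the BESIII parameters all lie in the excluded region. We also bound the fall-off of the spectrum in the presence of annihilation, and show that the favored FSI curve is exactly the line shape of a single bare state.

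## I. Introduction

Meson exchange is strongly attractive in many baryon-antibaryon channels, and this has motivated baryonium searches for half a century [1,2]. These systems also annihilate. A statement about which structures their interaction can generate is therefore useful only if it survives strong absorption.

The $\Lambda\bar\Lambda$ channel is a convenient test case, since it has no Coulomb force and no diagonal one-pion exchange. In $e^+e^-\to\Lambda\bar\Lambda\eta$, BESIII observed an enhancement with mass $2356\pm7\pm17$ MeV and width $304\pm28\pm54$ MeV [3], near a vector baryonium predicted by QCD sum rules [4]. Haidenbauer and Meißner described its threshold region with the Jülich potentials [5]. Milstein and Salnikov recently included FSI in both $S$ and $P$ waves, together with a production form factor [6].

Wan and Zhang compared four amplitudes with the digitized spectrum [7]. The Akaike criterion (AICc) selected
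$$
\mathcal A_{\rm FSI}=\frac1{1-ikC(E)},\qquad C(E)=C_0+cE, \tag{1}
$$
where $E=M-2m_\Lambda$, ${\rm Im}\,C_0\ge0$ and $c\ge0$. They found no compelling need for an explicit state, and their pole positions changed substantially between amplitudes. Whether an actual $\Lambda\bar\Lambda$ force can produce these poles, or the curve (1), was not examined.

Earlier information on this question concerns particular potentials. The real attractive exponential well has no resonances [8], and its poles have been followed for complex coupling [9]. A scalar exchange model gave virtual states instead of resonances [10]. A Bethe–Salpeter attempt to obtain $X(2370)$ from $\Lambda\bar\Lambda$ dynamics led to an emissive optical term [11].

Here we answer the question for all attractive, absorptive Yukawa superpositions, allowing exchange and annihilation to have unrelated profiles. We use Martin's series for the Jost solution [12] and the analytic-disc argument familiar from tube theorems [13]. The case of real potentials enters only as a lemma. The new results are the optimal pole-free region with absorption, the absorptive line-shape bounds, and their consequences for $X(2356)$.

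## II. Near-threshold dynamics

With $m=m_\Lambda$, we describe the $S$ wave by
$$
u''+[k^2+U(r)]u=0,\qquad k^2=M^2/4-m^2 .
$$
Here $U=-mV$, so ${\rm Re}\,U>0$ is attraction and ${\rm Im}\,U>0$ is absorption. The class $\mathcal U_\Phi$, with $0\le\Phi<\pi$, consists of the potentials
$$
U(r)=\int_0^\infty e^{-\mu r}e^{i\varphi(\mu)}\,d\varrho(\mu),\qquad \varrho\ge0,\quad 0\le\varphi(\mu)\le\Phi . \tag{2}
$$
A Yukawa term $e^{-\mu_0r}/r$ has constant weight on $\mu>\mu_0$, and the regularized form $(e^{-\mu_0r}-e^{-\mu_1r})/r$ has constant weight on $(\mu_0,\mu_1)$. Any sum of attractive terms of this kind, plus any independent sum of absorptive ones, belongs to $\mathcal U_{\pi/2}$. The number of bound states is unrestricted.

Let $f(k,r)\sim e^{ikr}$ be the Jost solution and put $B_a=\int\mu^{-a}d\varrho$. We assume $B_2<\infty$ and allow two boundary conditions:

- **(D)** $u(0)=0$, with Jost function $F=f(k,0)$.
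- **(R)** $u'(0)=-i\lambda u(0)$ with ${\rm Re}\,\lambda\ge0$, with $F=\lambda f(k,0)-if'(k,0)$. Here we also assume $B_1<\infty$.

Condition (R) adds a contact interaction of either sign, including contact annihilation. The origin may equally be the surface of a core. For a pointlike source the production amplitude is $\mathcal A=1/F$ [14], and we write $\sigma(k)=|F(k)|^{-2}$. Setting $U=0$ in (R) gives the constant-FSI amplitude of Ref. [7], with $C_0=i/\lambda$.

Martin's series for $\chi=e^{-ikr}f$ is
$$
\chi=1+\sum_{N\ge1}(-1)^N\!\int e^{-s_Nr}\prod_{l=1}^N\frac{e^{i\varphi(\mu_l)}d\varrho(\mu_l)}{s_l(s_l-2ik)},\qquad s_l=\mu_1+\dots+\mu_l . \tag{3}
$$
For ${\rm Re}\,k>0$ we have $|s-2ik|\ge s\,{\rm Re}\,k/|k|$. Moreover $s_l\ge\mu_l$, and the sum of $\prod s_l^{-1}$ over permutations of the $\mu_l$ equals $\prod\mu_l^{-1}$. The $N$th term is thus bounded by $(B_2|k|/{\rm Re}\,k)^N/N!$. The bound for $\chi'$ has an extra factor $NB_1/B_2$. Hence $F$ is analytic for ${\rm Re}\,k>0$, and $F\to1$ for (D) or $F/k\to1$ for (R) as $k\to+\infty$.

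Now truncate the range of $\mu$ and round each $\mu$ up to a multiple of a small step. The phases stay in their original interval, and dominated convergence gives locally uniform convergence of $F$. By Hurwitz's theorem, the absence of zeros in an open sector passes to the limit, as do inequalities at real $k$. For such statements it suffices to treat finite sums, which in suitable units read
$$
U(r)=\sum_{l=1}^{L}g_le^{-2lr},\qquad g_l=|g_l|e^{i\varphi_l}. \tag{4}
$$
We need two facts about these sums.

**Lemma 1.** *If ${\rm Im}\,U\ge0$, then $F\neq0$ for $0\le\arg k<\pi/2$.*

*Proof.* The flux $j={\rm Im}(\bar ff')$ obeys
$$
j'=-{\rm Im}(k^2+U)\,|f|^2 . \tag{5}
$$
For $k>0$ we have $j(\infty)=k$, so $j(0)\ge k$. For ${\rm Im}\,k>0$ we have $j(\infty)=0$ and ${\rm Im}\,k^2>0$, so again $j(0)>0$. A zero of $F$ would give $j(0)=0$ for (D), or $j(0)=-{\rm Re}\,\lambda\,|f(k,0)|^2\le0$ for (R). ∎

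**Lemma 2.** *If all $g_l\ge0$, then $F\ne0$ for ${\rm Re}\,k>0$, and $k^2\sigma(k)$ is nondecreasing for $k>0$.*

*Proof.* Put $p=ik$ and $\chi=\sum_nc_n(p)e^{-2nr}$. Then $c_0=1$ and
$$
4n(p-n)c_n=\sum_lg_lc_{n-l}. \tag{6}
$$
Suppose $p$ is at distance at least $1/2$ from the positive integers. Then $|c_n|$ is bounded by the $n$th Taylor coefficient of the entire function $\exp\sum_lg_lz^l/(2l)$. Thus $f$ is meromorphic in $p$, with at most simple poles at $p=n$.

At $p=n$, Eq. (6) gives $c_0,\dots,c_{n-1}\ge0$, so the residue $\omega_n$ of $c_n$ is nonnegative. The residues of $c_{n+l}$ satisfy the same recursion as $c_l(-n)$. Therefore
$$
{\rm Res}_{p=n}F=\omega_nF|_{p=-n}.
$$
The function $\Xi(k)=F(k)\overline{F(\bar k)}$ consequently has residues $\pm w_n$ at $p=\pm n$, where $w_n=\omega_n\big|F|_{p=-n}\big|^2\ge0$.

Consider the circles $|p|=N+\frac12$ with $N\to\infty$. The bound on $c_n$, together with $|p/(p-n)|\le1+2n$, allows termwise limits at $r=0$:
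$$
p(\chi-1)\to\sum_l\frac{g_l}{4l}\in\mathbb R,\qquad \chi'\to0 .
$$
Hence $\Xi=\Pi(k)+o(|k|)$, with $\Pi=0$ for (D) and $\Pi=k^2+2k\,{\rm Re}\,\lambda$ for (R). Cauchy's formula with one subtraction gives
$$
\Xi(k)=|F(0)|^2+\Pi(k)+\sum_{n\ge1}\frac{2w_n}{n}\,\frac{k^2}{k^2+n^2}. \tag{7}
$$
Every nonconstant term has positive imaginary part in the open first quadrant. If no such term is present, then $\Xi\equiv1$. In both cases $\Xi\neq0$ there, so $F\ne0$ in the fourth quadrant. Lemma 1 covers the rest of the half-plane. Finally, Eq. (7) shows that $\Xi/k^2$ is nonincreasing for $k>0$. ∎

The positivity of $\omega_n$, which is the left-hand discontinuity in Martin's construction [12], is lost when the couplings are complex. The absorptive case needs a different argument.

## III. Pole positions in the presence of annihilation

**Theorem 1.** *For $U\in\mathcal U_\Phi$ and either boundary condition, $F$ has no zero in the sector*
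$$
S_\Phi:\qquad-\frac{\pi-\Phi}{2}<\arg k<\frac\pi2 . \tag{8}
$$
*For each $0<\Phi<\pi$ the lower limit is optimal.*

*Proof.* By Section II we may assume the form (4), with $\Phi>0$. It remains to exclude a zero at $k_0=|k_0|e^{-i\theta_0}$ with $0<\theta_0<(\pi-\Phi)/2$.

Embed the potential in the family
$$
g_l(\zeta)=|g_l|\exp(\zeta\varphi_l/\Phi),
$$
which reproduces it at $\zeta=i\Phi$. The function $F(k,\zeta)$ is holomorphic for ${\rm Re}\,k>0$ and all $\zeta$. The lemmas show that it is nonzero on two sets:

1. $k>0$ and $0\le{\rm Im}\,\zeta\le\pi$, where every coupling is absorptive;
2. ${\rm Re}\,k>0$ and $\zeta$ real, where every coupling is nonnegative.

Choose $\theta_1<\pi/2$ with $\theta_0/\theta_1+\Phi/\pi<1$. This inequality lets us choose smooth functions $\alpha,\beta$ on the unit circle with disjoint supports, with $0\le\alpha\le\theta_1$ and $0\le\beta\le\pi$, and with mean values $\theta_0$ and $\Phi$.

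Let $\xi(z)$ and $\zeta(z)$ be holomorphic in the unit disc and continuous on its closure, with boundary imaginary parts $\alpha$ and $\beta$. Fix their real constants by $\xi(0)=i\theta_0$ and $\zeta(0)=i\Phi$. For $0\le t\le1$ define
$$
H_t(z)=F\big(|k_0|e^{-t\xi(z)},\,t\zeta(z)\big).
$$
The maximum principle gives $0\le{\rm Im}\,\xi\le\theta_1$, so the momentum stays in ${\rm Re}\,k>0$ and $H_t$ is holomorphic.

At each point of the circle, either $\alpha=0$ or $\beta=0$. The arguments of $F$ then lie in set 1 or set 2, respectively. So $H_t$ never vanishes on the circle, and by the argument principle its number of zeros in the disc is independent of $t$. Since $H_0$ is a nonzero constant, that number is zero. In particular $H_1(0)=F(k_0,i\Phi)\ne0$.

To prove optimality, take $U=\frac14x^2e^{-r}$ with (D), and put $\nu=2ik$. Then
$$
F=\Gamma(1-\nu)(x/2)^{\nu}J_{-\nu}(x),\qquad 2e^{i\pi\nu}J_{-\nu}=H^{(2)}_\nu+e^{2i\pi\nu}H^{(1)}_\nu .
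$$
Fix $0<\psi<\Phi$, let $\nu\to\infty$ along $\arg\nu=\psi/2$, and set $x=\nu+a\nu^{1/3}$. We use the transition-region limits [15]
$$
\nu^{1/3}H_\nu^{(1,2)}(x)\to2^{4/3}e^{\mp i\pi/3}{\rm Ai}\big(2^{1/3}e^{\mp i\pi/3}a\big),
$$
which hold uniformly for bounded complex $a$. Since $e^{2i\pi\nu}\to0$, the function $\nu^{1/3}e^{i\pi\nu}J_{-\nu}(x)$ tends to a nonzero multiple of an Airy function of $a$. By Hurwitz's theorem it vanishes at some bounded $a$ for all large $|\nu|$.

For these values $\arg x^2\to\psi$, so eventually $U\in\mathcal U_\Phi$. The zero has $\arg k=-(\pi-\psi)/2$, and $\psi$ can be arbitrarily close to $\Phi$. ∎

A second-sheet pole at $M_p$, with ${\rm Im}\,M_p<0$, therefore requires
$$
\Phi\ \ge\ \pi-\big|\arg(M_p^2-4m^2)\big| . \tag{9}
$$
For attraction plus annihilation, $\Phi=\pi/2$, and a pole at $M_R-i\Gamma/2$ must satisfy
$$
M_R^2-\Gamma^2/4\le4m^2 . \tag{10}
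$$
No strength or range appears in this condition. Quasibound and virtual states remain allowed, and so do the threshold enhancements they produce.

## IV. Bounds on the line shape

Theorem 1 also constrains the spectrum at real energies. For $B_1<\infty$ and $k>0$, define
$$
Y(k,r)=-i\frac{f'}{f},\qquad \tau(k)=\int_0^\infty\frac{{\rm Im}\,U}{{\rm Re}\,Y}\,dr .
$$
Since $j=|f|^2{\rm Re}\,Y$, Eq. (5) gives $j(0)=ke^{\tau}$. Thus $\tau$ is the optical depth seen by the produced pair. The probability $P$ that the pair escapes annihilation is $e^{-\tau}$, reduced further by any contact absorption.

**Theorem 2.**

*(a) For $U\in\mathcal U_\Phi$ with $B_1<\infty$ and either boundary condition,*
$$
\left|\frac{d\ln(k\sigma)}{d\ln k}\right|\le\gamma_\Phi(1+\tau)\le\gamma_\Phi\Big(1+\ln\frac1P\Big), \tag{11}
$$
*where*
$$
\gamma_\Phi=\frac{\pi/\Theta}{\sin(\pi^2/2\Theta)},\qquad\Theta=\pi-\frac\Phi2 .
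$$
*In particular, $\gamma_{\pi/2}=8/(3\sqrt3)\simeq1.54$.*

*(b) For (D), suppose $\varphi_0\le\varphi(\mu)\le2\varphi_0$ for some $0\le\varphi_0\le\pi/2$. Then, for any strength of the annihilation,*
$$
k^{2-2\varphi_0/\pi}\sigma(k)\quad\text{is nondecreasing.} \tag{12}
$$

Part (b) includes every attractive potential of the form (2) whose real and imaginary parts are proportional.

*Proof of (a).* Moving the origin to any $r\ge0$ keeps $U$ in $\mathcal U_\Phi$. Theorem 1 then gives $f\ne0$ and $Y+\lambda\neq0$ on $S_\Phi$, for every $\lambda$ with ${\rm Re}\,\lambda\ge0$. Hence $Y(\cdot,r)$ maps $S_\Phi$ holomorphically into the right half-plane.

The sector has opening $\Theta$, and its hyperbolic density on the positive axis is $\gamma_\Phi/k$. The Schwarz–Pick lemma gives
$$
k|\partial_kY|\le\gamma_\Phi\,{\rm Re}\,Y , \tag{13}
$$
and therefore $|k\,\partial_k\tau|\le\gamma_\Phi\tau$.

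With $Y$ evaluated at $r=0$, the relation $j(0)=ke^\tau$ yields
$$
k\sigma=e^{-\tau}{\rm Re}\,Y\ \ \text{for (D)},\qquad k\sigma=e^{-\tau}\frac{{\rm Re}\,Y}{|Y+\lambda|^2}\ \ \text{for (R)} .
$$
For (D), Eq. (11) now follows from Eq. (13). For (R) it follows in the same way from
$$
\partial_k\ln\frac{{\rm Re}\,Y}{|Y+\lambda|^2}={\rm Re}\left[\frac{\partial_kY}{{\rm Re}\,Y}\,\frac{\lambda-\bar Y}{\lambda+Y}\right],\qquad|\lambda-\bar Y|\le|\lambda+Y| .
$$

*Proof of (b).* We may use the form (4). The case $\varphi_0=0$ is Lemma 2, so let $\varphi_0>0$.

First consider couplings with phases in $[\pi/2,\pi]$, written $g_l=-v_l+iW_l$ with $v_l,W_l\ge0$. Let $U=-v(r)+iW(r)$ and $I=|f|^2$. The wave equation gives
$$
I'''+4k^2I'=4vI'+2v'I-4Wj,\qquad j'=-WI .
$$
Expanding in $e^{-2nr}$, with $I_0=1$ and $j_0=k$, we find
$$
2n(n^2+k^2)I_n=\sum_{l\le n}\big[(2n-l)v_lI_{n-l}+W_lj_{n-l}\big],\qquad 2nj_n=\sum_{l\le n}W_lI_{n-l}.
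$$
By induction, $I_n/k$ and $j_n/k$ are nonnegative and nonincreasing in $k$. So $|F|^2/k$ is nonincreasing for such couplings.

Now set $g_l(\zeta)=|g_l|\exp[\zeta\varphi_l/(2\varphi_0)]$. For $k_2>k_1>0$ consider
$$
\Psi(\zeta)=\frac{F(k_2,\zeta)}{F(k_1,\zeta)},\qquad0\le{\rm Im}\,\zeta\le\pi .
$$
This function is holomorphic by Lemma 1. On the lower edge, Lemma 2 gives $|\Psi|^2\le(k_2/k_1)^2$. On the upper edge all phases lie in $[\pi/2,\pi]$, so $|\Psi|^2\le k_2/k_1$.

To control the growth, note that $s_l\ge2l$ in Eq. (3). At real $k$ the $N$th term is thus at most $(G/4)^N/(N!)^2$, where $G=\sum_l|g_l(\zeta)|=O(e^{|{\rm Re}\,\zeta|})$. Hence $|f|$ and $|f'|$ are bounded by $\exp(Ke^{|{\rm Re}\,\zeta|/2})$ for some constant $K$. The flux inequality $|f||f'|\ge j(0)\ge k$ gives the same type of bound for $1/|f|$ at $r=0$.

This growth is below the Phragmén–Lindelöf limit for a strip of width $\pi$, so the three-lines theorem applies. At the physical point $\zeta=2i\varphi_0$ it gives $|\Psi|^2\le(k_2/k_1)^{2-2\varphi_0/\pi}$, which is Eq. (12). ∎

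Thus $\sigma$ cannot fall faster than $1/k^2$ when annihilation is a contact term (Lemma 2) or satisfies the condition in (b). For unrelated finite-range profiles we have proved only Eq. (11). Whether $k^2\sigma$ is then still nondecreasing remains open.

## V. Quantitative comparison with the fits to the BESIII spectrum

The numbers in this section follow by arithmetic from published values, with $m=1.11568$ GeV. We have not refitted the data.

Table I applies Eq. (9) to the three poles of Ref. [7] and to the BESIII parameters, all taken on the second sheet.

**Table I.** Pole positions and the smallest maximal phase $\Phi$ compatible with each. Attraction plus annihilation has $\Phi\le90^\circ$.

| Amplitude | $M_p$ (GeV) | $k_p^2$ (GeV$^2$) | Required $\Phi$ |
|---|---|---|---|
| Energy-dependent FSI | $2.420-0.207i$ | $0.209-0.250i$ | $130^\circ$ |
| Baryonium-like pole | $2.257-0.182i$ | $0.020-0.205i$ | $96^\circ$ |
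| Mixed | $2.431-0.014i$ | $0.233-0.017i$ | $176^\circ$ |
| BESIII Breit–Wigner | $2.356-0.152i$ | $0.137-0.179i$ | $127^\circ$ |

Although the positions differ, **none of them can be a pole of any potential in $\mathcal U_{\pi/2}$**. The second entry is close to the boundary, but the others are far from it. For the favored fit, the whole rectangle formed by the quoted 68% intervals requires $\Phi\gtrsim120^\circ$. At a mass of 2.356 GeV, Eq. (10) would demand a width of at least 1.5 GeV.

The favored curve can also be tested on the real axis. Reference [7] does not list $C_0$ and $c$, but its pole fixes them up to the single unknown $b={\rm Im}\,C_0\ge0$. In GeV units, $C(E_p)=1/(ik_p)=0.743-1.586i$, so
$$
c=7.66+4.83\,b,\qquad{\rm Re}\,C=0.743+c\,(M-2.420).
$$
For $Z=1/(k^2\sigma)=(1/k+b)^2+({\rm Re}\,C)^2$ we obtain
$$
\begin{aligned}
Z(2.42)&=5.11+4.27\,b+b^2,\\
Z(2.70)&=10.07+10.44\,b+2.83\,b^2,\\
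\left.dZ/d\ln k\right|_{2.70}&=34.4+39.0\,b+11.2\,b^2 .
\end{aligned} \tag{14}
$$
Comparing coefficients gives two results, valid for every $b\ge0$.

First, $k^2\sigma$ falls by a factor of more than 1.9 between 2.42 and 2.70 GeV, inside the fit window. It cannot fall at all for attractive exchange with contact annihilation, or with annihilation satisfying Theorem 2(b).

Second, $d\ln(k\sigma)/d\ln k\le-4.4$ at 2.70 GeV. For any potential in $\mathcal U_{\pi/2}$ with $B_1<\infty$, Eq. (11) then requires $P<0.16$. More than 84% of the pairs produced at that mass would have to annihilate.

There is no conflict with Ref. [5], whose authors limit their treatment to excess energies of 50 to 100 MeV.

## VI. Baryonium and bare states

The favored curve has a simple realization with no direct $\Lambda\bar\Lambda$ force. Consider one bare state with vertex $v(k)$:
$$
\mathcal A_{\rm bare}=\frac{v(k)}{E_0-i\Gamma_{\rm inel}/2-E-\Sigma(E)},\qquad\Sigma(E)=\frac1\pi\int_0^\infty\frac{k'v^2(k')\,dE'}{E'-E-i0}. \tag{15}
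$$

We first use $E=k^2/m$ and take $c>0$. The denominator of Eq. (1) is then the cubic $\mathcal D=1-iC_0k-i\eta k^3$, with $\eta=c/m$. Its roots have sum zero and product $-i/\eta$. They cannot all be real, so one of them, $k_3=x_3+iy_3$, has $y_3>0$. The real part of $1/k_3=iC_0+i\eta k_3^2$ gives
$$
x_3\big(|k_3|^{-2}+2\eta y_3\big)=-{\rm Im}\,C_0\le0 .
$$
Replacing $k_3$ by $\bar k_3$ leaves $|\mathcal D|$ unchanged for real $k$. The resulting monic cubic is
$$
\Big(k^2+k_3k-\frac{i}{\eta k_3}\Big)(k-\bar k_3)=(k^2-q^2)(k+i\Lambda)+iQ, \tag{16}
$$
where
$$
\Lambda=2y_3>0,\qquad q^2=|k_3|^2+\frac{y_3+ix_3}{\eta|k_3|^2},\qquad Q=\frac1\eta+\Lambda|k_3|^2>0 .
$$
Now choose
$$
v^2(k)=\frac{Q/m}{k^2+\Lambda^2},\qquad E_0-\frac i2\Gamma_{\rm inel}=\frac{q^2}{m}.
$$
Then $\Gamma_{\rm inel}\ge0$ and $\Sigma=(Q/m)/(\Lambda-ik)$. The denominator of Eq. (15) equals the right side of Eq. (16) divided by $-m(k+i\Lambda)$. Hence
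$$
|\mathcal A_{\rm bare}|^2=mQ\eta^2\,|\mathcal A_{\rm FSI}|^2\qquad\text{for all }k>0 . \tag{17}
$$
The energy-dependent FSI shape is thus a bare-state shape with a smooth vertex. For real $C_0$ and the pole momentum of Table I, the cutoff is $\Lambda=4|{\rm Im}\,k_p|\simeq0.97$ GeV, an ordinary hadronic scale.

With the relativistic $k(E)$ of Ref. [7] the equivalence is still exact, by the standard inversion of the Friedrichs model [16]. The spectrum $w=k|\mathcal A_{\rm FSI}|^2$ decays as $E^{-3}$. Normalize it to unit area and set
$$
g(z)=\int\frac{w\,dE}{E-z},\qquad E_0=\int Ew\,dE,\qquad kv^2=\frac{\pi w}{|g(E+i0)|^2}.
$$
The function $g$ has no real zero, since ${\rm Im}\,g>0$ above threshold and $g>0$ at and below it. The Nevanlinna representation of $-1/g$ therefore gives $1/g=E_0-z-\Sigma(z)$. It follows that $k|\mathcal A_{\rm bare}|^2=\pi w$ with $\Gamma_{\rm inel}=0$.

No parameter has been added. The deviance 16.22 and ${\rm AICc}=26.57$ reported for the FSI fit thus belong equally to a pure bare-state model. This is not evidence for a bare state, but it shows that the AICc ranking is not evidence for FSI.

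Theorem 1 also restricts the baryonium interpretation. A vector pole near 2.356 GeV cannot be a single-channel $\Lambda\bar\Lambda$ molecule generated by forces in $\mathcal U_{\pi/2}$. A compact state, which the local current of Ref. [4] could interpolate, is not restricted.

## VII. Further tests: production, annihilation, and coupled channels

Our assumptions indicate what should be measured next.

**Production.** A vertex factor analytic in $S_\Phi$ does not affect Theorem 1. A falling vertex can, however, steepen the spectrum and be mistaken for a broad pole in a fit. The factor $q_\eta^2$ for $P$-wave $\eta$ emission drops by about 1.6 between 2.42 and 2.70 GeV at $\sqrt s=3.773$ GeV. If it is absent from the phase space used in Ref. [7], it accounts for much of the fall in Eq. (14). The line-shape test should therefore be repeated at fixed $\sqrt s$ with this factor removed.

**Partial waves.** The bounds concern the $S$ wave. The $P$-wave contribution considered in Ref. [6] has a centrifugal barrier, and should first be separated using angular distributions.

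**Annihilation.** Equation (11) turns a measured slope into a lower limit on the annihilation yield. Mesonic channels recoiling against the $\eta$ can test this limit.

**Other forces.** The theorems do not cover tensor coupling, the $\Sigma\bar\Sigma$ thresholds near 2.38 GeV, or nonlocal forces. They also do not cover profiles outside Eq. (2), such as square wells and Gaussians. A resonance found in such a model depends on one of these features, or on a repulsive component of the force.

## VIII. Conclusion

We have determined the optimal pole-free sector for $S$-wave Yukawa superpositions with complex couplings. Attractive exchange with annihilation of this form generates no resonance with ${\rm Re}\,M^2>4m_\Lambda^2$, whatever the strengths and ranges. This excludes all four $X(2356)$ poles in Table I as poles of such an interaction, despite their model dependence.

The curve favored as FSI in Ref. [7] also violates the fall-off bound for two broad classes of annihilation, and it is reproduced exactly by one bare state. These statements concern fitted amplitudes and assign no statistical significance to a new particle. If a $1^{--}$ pole near $2.36-0.15i$ GeV is confirmed, it will require a compact state, coupled channels, or a force outside the class $\mathcal U_{\pi/2}$.
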